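\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\CCC}{\mathsf{BPP}^0}
\newcommand{\HD}{\mathsf{HD}}
\newcommand{\EHD}{\mathsf{EHD}}
\newcommand{\GT}{\mathsf{GT}}
\newcommand{\QS}{\mathsf{QS}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Ram}{\mathrm{Ram}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{A Short Proof that Constant-Cost Randomized\\
Communication Has No Complete Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

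\begin{document}
\maketitle

\begin{abstract}
Fang, Hambardzumyan, Harms, and Hatami showed that no problem is complete for
$\CCC$, the class of communication problems of constant public-coin randomized
cost. We give a one-page proof, consisting of two direct applications of
Ramsey's theorem. It needs neither their permutation-invariance lemma nor any
fact about \textsc{Greater-Than}. It also applies to more oracles: over large
alphabets, \textsc{$k$-Hamming Distance} is not a Boolean combination of
constantly many matrices of VC dimension at most $k$.
\end{abstract}

\section{Introduction}

With public coins, two players can test whether their inputs are equal at a cost
that does not grow with the inputs. The class $\CCC$ collects all communication
problems with this property. One might hope to explain the whole class by a
single \emph{complete} problem, from which every other member can be computed by
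a constant number of deterministic oracle queries. \textsc{Equality} is not such
a problem \cite{HHH23,HWZ22}, and Fang, Hambardzumyan, Harms, and Hatami ruled
out all other candidates.

\begin{theorem}[\cite{FHHH24}]
\label{thm:main}
For every $\cQ\in\CCC$, some $\cP\in\CCC$ does not reduce to $\cQ$. That is, no
problem is complete for $\CCC$.
\end{theorem}

This paper gives a simpler proof. Let $\HD_k$ be the problem of deciding whether
two strings over an arbitrary finite alphabet differ in at most $k$ coordinates.
It is standard that $\HD_k\in\CCC$ and that problems in $\CCC$ have finite VC
dimension, so it is enough to prove the following.

\begin{theorem}
\label{thm:vc}
Let $k\ge1$ and let $\cQ$ be any set of Boolean matrices of VC dimension at most
$k$. Then $\HD_k$ does not reduce to $\cQ$, even under the promise that the
distance is $k$ or $k+1$.
\end{theorem}

The corresponding theorem of \cite{FHHH24} assumes that $\cQ$ is \emph{stable},
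meaning that it excludes large \textsc{Greater-Than} submatrices. Finite VC
dimension is a weaker assumption, and it cannot be weakened further, since an
oracle of infinite VC dimension solves every problem in one query.

The whole proof of Theorem~\ref{thm:main} consists of two standard propositions
in Section~\ref{sec:prelim}, one lemma in Section~\ref{sec:lemma}, and the
argument in Section~\ref{sec:main}. The rest of Section~\ref{sec:results}
recovers the results of \cite{FHHH24} on the Hamming distance hierarchy and on
stable oracles. Section~\ref{sec:discussion} lists two questions.

\subsection{Preliminaries: Reductions, Hamming Distance, and VC Dimension}
\label{sec:prelim}

\subsubsection{Constant-Cost Reductions}

A \emph{problem} is a set of finite Boolean matrices. Let $\mathsf R(M)$ be the
public-coin randomized communication cost of $M$ with error at most $1/3$. A
problem belongs to $\CCC$ if $\mathsf R$ is bounded on it. The \emph{query set}
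$\QS(\cQ)$ consists of the matrices $Q(x,y)=M(g(x),h(y))$, where $M\in\cQ$ and
$g,h$ are arbitrary maps.

\begin{definition}[Reductions]
A problem $\cP$ \emph{reduces to} $\cQ$ if there is a constant $q$ such that
every $P\in\cP$ can be written as
\[
  P(x,y)=f\big(Q_1(x,y),\dots,Q_q(x,y)\big)
\]
with $f\colon\zo^q\to\zo$ and $Q_1,\dots,Q_q\in\QS(\cQ)$. Under a promise, the
identity is required only for the pairs $(x,y)$ that satisfy the promise.
\end{definition}

This is equivalent to the definition by adaptive oracle protocols in
\cite{FHHH24}: a protocol tree of constant depth has constantly many nodes, and
the answers at all of them determine the output.

\subsubsection{\texorpdfstring{$k$}{k}-Hamming Distance}

Let $\dist(x,y)$ be the number of coordinates where $x$ and $y$ differ. The
problem $\HD_k$ has one matrix for each $n$ and $m$. Its rows and columns are
indexed by $[n]^m$, and its $(x,y)$ entry is $1$ exactly when $\dist(x,y)\le k$.
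We recall the usual hashing protocol (see \cite{Yao03,HSZZ06}).

\begin{proposition}
\label{prop:protocol}
$\HD_k\in\CCC$ for every $k\ge0$.
\end{proposition}
\begin{proof}
The players throw the coordinates independently into $3(k+1)^2$ random buckets.
For each bucket they compare their substrings, using a public random hash
function with $6(k+1)$ values. They accept if at most $k$ comparisons show a
difference. If $\dist(x,y)\le k$, they always accept. Otherwise, fix $k+1$
differing coordinates. Two of these share a bucket with probability at most
$1/6$. If no two do, one of the $k+1$ comparisons misses its difference with
probability at most $1/6$.
\end{proof}

\subsubsection{VC Dimension}

A set of columns of a matrix is \emph{shattered} if every $0/1$ pattern on those
columns occurs in some row. The \emph{VC dimension} of $\cQ$ is the supremum of
the sizes of shattered sets in its matrices. Passing from $\cQ$ to $\QS(\cQ)$
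does not increase it. If $M$ shatters $d$ columns, then $\QS(\{M\})$ contains
every Boolean matrix with $d$ columns.

\begin{proposition}
\label{prop:finite-vc}
Every problem in $\CCC$ has finite VC dimension.
\end{proposition}
\begin{proof}
If $M$ shatters $2^s$ columns, then a protocol for $M$ also computes the inner
product modulo $2$ of two $s$-bit strings. That function has randomized cost
$\Omega(s)$ \cite{CG88}.
\end{proof}

\subsection{Proof Overview and Comparison to Prior Work}

\subsubsection{Prior Techniques}

The proof in \cite{FHHH24} makes every query invariant under all permutations of
the coordinates of a pair of binary strings. It does this in three stages. Two
stages use Ramsey's theorem, for all set sizes at once, to establish partial
``shuffle invariances'' for the coordinates where the strings agree. The third
uses stability to reorder the coordinates where they disagree. A reduction to
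``two-tally'' submatrices then isolates a single query of large VC dimension.
These invariance arguments were generalized in \cite{FGHH25} to show that $\CCC$
does not reduce to the Hamming distance problems. That separation has a simpler
proof \cite{GHR25}, but it concerns Hamming distance oracles only. We know of no
earlier simplification for arbitrary oracles.

From \cite{FHHH24} we take the choice of Hamming distance as the hard problem,
and the plan of using Ramsey theory to force one query to shatter a large set.
Our Lemma~\ref{lem:union} is a product Ramsey argument of a classical kind
\cite{GRS90}. Our shattering step is a variant of the familiar embedding of the
\textsc{Index} function at a sensitive input. Essentially the same pattern of
rows and columns is used by Bourneuf, Kiladjian, and Thomass\'e
\cite[Lemma~8]{BKT26}, who combine it with a different Ramsey theorem to show
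that completions of \textsc{Gap Hamming Distance} have large VC dimension.

\subsubsection{Proof Overview}

Color each input pair by the list of its query answers. Over a large alphabet,
Ramsey's theorem can make the color depend only on whether $x_\ell<y_\ell$,
$x_\ell=y_\ell$, or $x_\ell>y_\ell$ in each coordinate $\ell$. Merging the first
and last cases would require stability.

The simplification comes from avoiding the last case. In each coordinate we keep
three letters $a<b<c$, and let Alice use only $a,b$ and Bob only $b,c$. Then
Alice's letter never exceeds Bob's, so the color depends only on the \emph{set}
of differing coordinates. Ramsey's theorem also gives a set $T$ of $k+1$
coordinates whose $k$-subsets all have one color. The color of $T$ must be
different, because the output is. Hence a single query detects the removal of any
one element of $T$, and the three letters are enough to turn this into a
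shattered set of size $k+1$.

\section{Queries that See Only the Differing Coordinates}
\label{sec:lemma}

\subsection{Setup: Three Letters and Ramsey's Theorem}

\begin{theorem}[Ramsey \cite{Ram30}]
For all positive integers $s\le h$ and $r$, there is $N=\Ram(s,r,h)$ such that
every $r$-coloring of the $s$-subsets of $[N]$ is constant on the $s$-subsets of
some $h$-element set.
\end{theorem}

Suppose $a,b,c\in[n]^m$ satisfy $a_\ell<b_\ell<c_\ell$ for all $\ell$. For
$X,Y\subseteq[m]$, define strings $x(X)$ and $y(Y)$ by
\[
  x(X)_\ell=\begin{cases}a_\ell&\text{if }\ell\in X,\\
                         b_\ell&\text{otherwise,}\end{cases}
  \qquad\qquad
  y(Y)_\ell=\begin{cases}c_\ell&\text{if }\ell\in Y,\\
                         b_\ell&\text{otherwise.}\end{cases}
\]
We have $x(X)_\ell<y(Y)_\ell$ for $\ell\in X\cup Y$, and
$x(X)_\ell=y(Y)_\ell=b_\ell$ for all other $\ell$. In particular,
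$\dist(x(X),y(Y))=|X\cup Y|$.

\begin{lemma}
\label{lem:union}
For all $m$ and $r$ there is $n$ with the following property. For every
$r$-coloring $\chi$ of $[n]^m\times[n]^m$, there are $a,b,c$ as above and an
$r$-coloring $\varphi$ of the subsets of $[m]$ such that
\[
  \chi\big(x(X),y(Y)\big)=\varphi(X\cup Y)
  \qquad\text{for all }X,Y\subseteq[m].
\]
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:union}}

Let $n=\Ram(2m,r^{2^m},3m)$. For a set
$A=\{u_1<v_1<\dots<u_m<v_m\}\subseteq[n]$ and for $D\subseteq[m]$, define
\[
  \varphi_A(D)=\chi(u,w),\qquad\text{where }
  w_\ell=\begin{cases}v_\ell&\text{if }\ell\in D,\\
                      u_\ell&\text{otherwise.}\end{cases}
\]
Color $A$ by the function $\varphi_A$. There are $r^{2^m}$ possible functions, so
there are letters
\[
  a_1<b_1<c_1<\dots<a_m<b_m<c_m
\]
all of whose $2m$-subsets have the same function $\varphi$.

Given $X$ and $Y$, put $D=X\cup Y$ and $u=x(X)$. Let $v_\ell=y(Y)_\ell$ for
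$\ell\in D$, and $v_\ell=c_\ell$ otherwise. For every $\ell$ we have
$u_\ell<v_\ell$, and both lie in $\{a_\ell,b_\ell,c_\ell\}$. So
$A=\{u_1<v_1<\dots<u_m<v_m\}$ is one of these $2m$-subsets. Its string $w$ is
$y(Y)$, and therefore $\chi(x(X),y(Y))=\varphi_A(D)=\varphi(D)$. \qed

\section{Main Results}
\label{sec:results}

\subsection{No Complete Problem for \texorpdfstring{$\CCC$}{BPP0}}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
Suppose $q$ queries suffice. Let $m=\Ram(k,2^q,k+1)$, and take $n$ from
Lemma~\ref{lem:union} with $r=2^q$. Let $f$ and $Q_1,\dots,Q_q$ be given by the
reduction on $[n]^m$, and apply the lemma to
\[
  \chi(x,y)=\big(Q_1(x,y),\dots,Q_q(x,y)\big)\in\zo^q.
\]
By the choice of $m$, there is a set $T\subseteq[m]$ of size $k+1$ such that
$\varphi$ takes one value $\alpha$ on all $k$-subsets of $T$. Let
$\beta=\varphi(T)$.

Consider the rows $x(T\setminus S)$ for $S\subseteq T$, and the columns
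$y(T\setminus\{j\})$ for $j\in T$. The union of $T\setminus S$ and
$T\setminus\{j\}$ is $T\setminus\{j\}$ if $j\in S$, and is $T$ otherwise. Hence
the pair $\big(x(T\setminus S),\,y(T\setminus\{j\})\big)$ has
\[
  \text{distance $k$ and color $\alpha$ if $j\in S$,}
  \qquad
  \text{distance $k+1$ and color $\beta$ if $j\notin S$.}
\]
Thus $f(\alpha)=1$ and $f(\beta)=0$, so $\alpha_i\ne\beta_i$ for some $i$. The
query $Q_i$ equals $\alpha_i$ on this pair exactly when $j\in S$. It therefore
shatters the $k+1$ columns, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:finite-vc}, $\cQ$ has VC dimension at most $k$ for some
$k\ge1$. The problem $\HD_k$ is in $\CCC$ by Proposition~\ref{prop:protocol}, and
does not reduce to $\cQ$ by Theorem~\ref{thm:vc}.
\end{proof}

\subsection{Binary Strings and the Hamming Distance Hierarchy}

The hard problem in \cite{FHHH24} is $\EHD_k$, which asks whether two
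\emph{binary} strings are at distance exactly $k$. To pass to it, we use the
standard indicator code $E\colon[n]^m\to\zo^{nm}$ (see, e.g., \cite{FGHH25}). It
replaces each letter by the corresponding unit vector of length $n$, and it
doubles all distances.

\begin{corollary}
\label{cor:binary}
If $\cQ$ has VC dimension at most $d$, where $d\ge1$, then $\EHD_k$ does not
reduce to $\cQ$ for any $k\ge2d$.
\end{corollary}
\begin{proof}
Append $k-2d$ zeros to $E(x)$ and $k-2d$ ones to $E(y)$. Distances $d$ and $d+1$
become $k$ and $k+2$. A reduction from $\EHD_k$ to $\cQ$ would therefore
contradict Theorem~\ref{thm:vc}.
\end{proof}

The hierarchy theorem now follows as it does in \cite{FHHH24}.

\begin{corollary}[{\cite[Theorem~1.2]{FHHH24}}]
For infinitely many $k$, $\EHD_{k+1}$ does not reduce to $\EHD_k$.
\end{corollary}
\begin{proof}
Fix $t\ge1$. Running the protocols for $\HD_t$ and $\HD_{t-1}$ with reduced error
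shows that $\EHD_t\in\CCC$. By Proposition~\ref{prop:finite-vc} and
Corollary~\ref{cor:binary}, there is $t'>t$ such that $\EHD_{t'}$ does not reduce
to $\EHD_t$. Reductions compose, so the claim holds for some $k$ with
$t\le k<t'$.
\end{proof}

\subsection{The Exact Threshold for Stable Oracles}

This subsection is not needed for Theorem~\ref{thm:main}. Let $\GT_t$ be the
$t\times t$ matrix whose $(i,i')$ entry is $1$ exactly when $i\le i'$. Call $\cQ$
\emph{stable} if, for some $t$, neither $\GT_t$ nor its negation is in
$\QS(\cQ)$. For stable oracles, \cite{FHHH24} obtains the threshold $k\ge d$ in
place of the $k\ge2d$ of Corollary~\ref{cor:binary}. We show that
Lemma~\ref{lem:union} gives this as well.

\begin{theorem}[{\cite[Theorem~3.6]{FHHH24}}]
\label{thm:stable}
If $\cQ$ is stable and has VC dimension at most $k$, where $k\ge1$, then $\EHD_k$
does not reduce to $\cQ$.
\end{theorem}
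\begin{proof}
Suppose $q$ queries suffice, and let $t$ witness stability. Choose $m$ large in
terms of $k,q,t$, and take $n$ from Lemma~\ref{lem:union} with $r=2^{q2^m}$. Let
$\kappa\colon\zo^{nm}\times\zo^{nm}\to\zo^q$ list the query answers. For
$Z\subseteq[m]$, let $E_Z(y)$ be $E(y)$ with the blocks indexed by $Z$ set to
zero. Apply the lemma to
\[
  \chi(x,y)=\big(\kappa(E(x),E_Z(y))\big)_{Z\subseteq[m]},
\]
and put $R_X=E(x(X))$ and $C_Z=E_Z(y(Z))$. Then $\kappa(R_X,C_Z)$ is the entry of
$\varphi(X\cup Z)$ indexed by $Z$. Using this, and counting distance block by
block, we get
\begin{equation}
\label{eq:erase}
  \kappa(R_X,C_Z)=\kappa(R_{X\setminus Z},C_Z),
  \qquad
  \dist(R_X,C_Z)=|Z|+2|X\setminus Z|.
\end{equation}
Apply Ramsey's theorem to the $k$-subsets of $[m]$, and then to the
$(k+1)$-subsets of the resulting set. This gives $H\subseteq[m]$ of size $2t+k-1$
and colors $\alpha,\beta_1,\dots,\beta_{k+1}$ such that, for every $k$-set
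$Z\subseteq H$ and every $w\in H\setminus Z$,
\[
  \kappa(R_\emptyset,C_Z)=\alpha,
  \qquad
  \kappa(R_{\{w\}},C_Z)=\beta_p
  \ \text{ if $w$ is the $p$th smallest element of $Z\cup\{w\}$.}
\]
Fix $p\in[k]$. Let $F$ consist of the $p-1$ smallest and the $k-p$ largest
elements of $H$, and list the remaining elements as $w_1<z_1<\dots<w_t<z_t$. Then
$\kappa(R_{\{w_i\}},C_{F\cup\{z_{i'}\}})$ is $\beta_p$ for $i\le i'$ and
$\beta_{p+1}$ for $i>i'$. Stability forces $\beta_p=\beta_{p+1}$. So all the
$\beta_p$ equal one color $\beta$.

Finally, take $T\subseteq H$ of size $k+1$, and let $S\subseteq T$ and $j\in T$.
By \eqref{eq:erase}, the pair $(R_{T\setminus S},C_{T\setminus\{j\}})$ has
distance $k$ and answers $\alpha$ if $j\in S$. Otherwise it has distance $k+2$
and answers $\beta$. As before, $\alpha\ne\beta$ and some query shatters $k+1$
columns, a contradiction.
\end{proof}

\section{Discussion and Open Problems}
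\label{sec:discussion}

Theorem~\ref{thm:vc} determines which oracles are hard for $\CCC$, whether or not
they belong to the class. Every problem in $\CCC$ reduces to $\cQ$ if and only if
$\cQ$ has infinite VC dimension, that is, if and only if $\QS(\cQ)$ contains
every Boolean matrix.

We have not reproved two separate results of \cite{FHHH24}: the separation of
$\EHD_2$ from $\EHD_1$, and the lower bound for \textsc{Integer Inner Product}
against Hamming distance oracles.

For binary strings, dropping stability costs us a factor of two.

\begin{question}
Does Theorem~\ref{thm:stable} hold without the assumption of stability?
\end{question}

The alphabet size in our proof is a Ramsey number whose uniformity is itself
given by a Ramsey number. The resulting lower bound on the number of queries
therefore grows extremely slowly.

\begin{question}
For every $\cQ\in\CCC$, is there a $k$ such that $\EHD_k$ on $N$-bit strings
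requires $\Omega(\log N)$ adaptive queries to $\cQ$?
\end{question}

\end{document}
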